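# From an explicit volley map to a proof of collective chaos in populations of neurons with strong delayed inhibition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective chaos is proved to occur in a population of identical quadratic integrate-and-fire neurons with delayed inhibition. For strong coupling, the infinite-dimensional return map of the exact firing-rate equations converges, together with its derivative, to an explicit unimodal map. At every sufficiently large finite coupling this yields stable partial synchronization, infinitely many period-doubling bifurcations and a hyperbolic horseshoe, in ranges of the delay given in closed form. On the horseshoe the macroscopic Lyapunov exponent is positive, while that of each neuron is exactly zero. The macroscopic results persist under weak heterogeneity.

---

Many brain rhythms rely on inhibition that arrives with a delay [1]. Population models show that such rhythms need not mirror the motion of single cells. In quasiperiodic partial synchronization (QPS), the mean field is periodic while the neurons are quasiperiodic [2]. In pure collective chaos, the mean field is chaotic although no unit is unstable [3].

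Pazó and Montbrió found both states in identical quadratic integrate-and-fire (QIF) neurons with delayed inhibition, linked by a period-doubling cascade [4]. Later work uncovered further partially synchronous states and a quasiperiodic route to chaos [5], and considered distributed delays [6,7]. The analytical results of these studies concern equilibria, full synchrony and their bifurcations. To our knowledge, the period doublings and the chaos have only been observed numerically. Proofs of chaos in prescribed smooth delay equations are scarce: the Mackey–Glass equation was settled only recently, with computer assistance [8].

In this Letter we prove, analytically, that the model of Ref. [4] undergoes infinitely many period doublings and is chaotic when inhibition is strong. We also obtain the one-dimensional map responsible for this. The strategy of reducing a spiking delay equation to a map comes from laser dynamics [9]. Complete proofs are given in the Supplementary Material.

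The membrane potentials obey $\dot V_j=V_j^2+\eta_j+Jr(t-D)$, with reset from $+\infty$ to $-\infty$. The currents $\eta_j$ are Lorentzian, with center 1 and half-width $\Delta$. For infinitely many neurons on the Lorentzian manifold [10,11], the firing rate $r$ and mean potential $v$ satisfy the firing-rate equations (FREs) [4]

$$\dot r=\frac{\Delta}{\pi}+2rv,\qquad \dot v=v^2+1+Jr(t-D)-\pi^2r^2 .\tag{1}$$

We begin with $\Delta=0$ and write

$$J=-G,\qquad D=\pi-\frac{1+a}{G},\qquad \beta=\frac{4\ln G}{\pi G},\tag{2}$$

with $G$ large and $0\le a\le1$. The boundary $J=2\cot D$ of stable synchrony [4] lies at $a=1+O(G^{-2})$.

In this regime the population fires in brief volleys. At the peak of a volley $v=0$, and we measure its width by $y=G^2/(\pi r)$. The rest of the history of $r$ is encoded in a profile $f$, which measures the departure from the discharge of an uncoupled population. Admissible profiles form a closed convex set $\mathcal B$ in a Banach space, defined in Eq. (S3).

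**Theorem 1.** *Fix $L>1$. For large $G$, every volley with $\beta/L\le y\le L/\beta$ and $f\in\mathcal B$ is followed by another after a time $2\pi+o(1)$, with profile in $\mathcal B$. The return map $P:(\ln y,f)\mapsto(\ln y',f')$ is compact and $C^1$. As $G\to\infty$, its $C^1$ distance from $(\ln\Phi(y),0)$ tends to zero, uniformly in $a\in[0,1]$, where*

$$\Phi(y)=\frac{y\,e^{-\beta y}}{(a+y)^2}.\tag{3}$$

Each factor has a simple origin. The inhibition caused by a volley arrives when the neurons are a time $(1+a+y)/G$ short of firing again. The term $y$ is the lag produced by the leading tail of the volley. The pulse then lowers all potentials by $G$, which multiplies the spread of firing times by $(a+y)^{-2}$. Finally, the tails decay as the inverse square of time, and so they resynchronize the neurons over $\ln G$ scales. This produces the factor $e^{-\beta y}$.

For fixed $a\in(0,1)$ the exponential is negligible. The map then has the attracting fixed point $y=1-a$, with multiplier $2a-1$. This is QPS, which leaves full synchrony at $a=1$ and approaches a period doubling as $a\to0$.

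To resolve that limit we put $a=\beta/c$, that is,

$$D=\pi-\frac1{|J|}-\frac{4\ln|J|}{\pi c\,J^2}.\tag{4}$$

Narrow volleys, with $y$ of order $\beta$, now alternate with broad ones, with $y$ of order $1/\beta$. Labeling the narrow ones by $\xi=\ln(a/y)$, the second iterate of (3) converges to

$$g_c(\xi)=\frac{c}{4\cosh^2(\xi/2)}-\ln\!\big[4\cosh^2(\xi/2)\big].\tag{5}$$

This even unimodal map has a single parameter. Its fixed point loses stability at $c=2(1+x)^2x^{-1}\ln(1+x)\approx9.56$, where $(x-1)\ln(1+x)=1$.

Since Theorem 1 controls derivatives, it has consequences at finite coupling.

**Theorem 2.** *Fix $a_0\in(0,1)$ and $\bar c\ge20$. There is $M$ such that the following holds for every sufficiently large $G$.*

*(i) At $a=a_0$ the FREs have an exponentially stable cycle with one volley per period. Its period is $2D+o(1)$ and its peak rate is $J^2[1+o(1)]/[\pi(1-a_0)]$.*

*(ii) For delays (4) with $4\le c\le\bar c$, the set $\mathcal K=\{|\xi|\le M\}\times\mathcal B$ is a trapping region for $P^2$. At $c=4$ it is attracted to a single stable cycle with two volleys per period.*

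*(iii) For every $k\ge1$, a cycle with $2^k$ volleys per period is exponentially stable on a subinterval of $4<c<20$. Its branch loses stability in a period-doubling bifurcation within that range.*

*(iv) For $20\le c\le\bar c$, $\mathcal K$ contains a compact invariant set on which $P^2$ is conjugate to the shift on sequences of $+$ and $-$ with no two consecutive $-$. The entropy of $P^2$ is at least $\ln[(1+\sqrt5)/2]$, and every orbit in this set has a positive Lyapunov exponent.*

*(v) Statements (i)–(iv) remain true for $0<\Delta<\Delta_0(G)$, with some $\Delta_0(G)>0$.*

One value of $G$ serves for all $k$ in (iii). Thus a fixed network undergoes infinitely many period doublings as its delay is varied.

For identical neurons the chaos in (iv) is purely collective. The Watanabe–Strogatz phases [12] are $\psi_j=2\arctan[(V_j-v)/(\pi r)]$, and Eq. (1) gives $\dot\psi_j=2\pi r$ for every neuron. Their differences are therefore constant. Along orbits in $\mathcal K$ the quantities $r$, $1/r$ and $v$ are bounded. Hence the distance between two neurons, measured in the angle $2\arctan V$, stays forever within fixed multiples of its initial value. The microscopic Lyapunov exponent is exactly zero. On the cycle (i), the same identity shows that the neurons rotate by a fixed angle in each period of the mean field, as expected for QPS.

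We close with the scope of these results. They are asymptotic, with errors that decay only as powers of $\ln G$, and they do not cover the moderate couplings simulated in Refs. [4,5]. The horseshoe lies within the attractor of $\mathcal K$, but we do not prove that typical initial conditions are chaotic. We also do not prove that the doublings in (iii) form one connected cascade, or locate the doubling of the QPS cycle itself. What is established is that delayed inhibition alone, without heterogeneity, noise or forcing, generates collective chaos at arbitrarily strong coupling, through the elementary map (3).

---

# Supplementary Material

## I. Linear form of the FREs and space of histories

Let $\Delta=0$ and $R=Gr$. Suppose $v(0)=0$, and set $W=1/[\pi r(0)]$ and $\nu=GW/\pi$, so that $y=G^2W=\pi G\nu$. Let $S$ and $C$ solve

$$\ddot u+u=R(t-D)\,u,\tag{S1}$$

with $S(0)=\dot C(0)=0$ and $\dot S(0)=C(0)=1$. The function $v+i\pi r$ obeys a Riccati equation. By the classical substitution it equals $-\dot u/u$, with $u=C-iS/W$. Since the Wronskian is 1,

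$$R=\frac{\nu}{Z},\qquad v=-\frac{\dot Z}{2Z},\qquad Z=S^2+W^2C^2 .\tag{S2}$$

This representation holds forward and backward from any zero of $v$.

Put $d=\pi-D$, $\Lambda=\ln G$, $h=\Lambda^{-1/2}$ and $\theta=h^{1/4}$. The profile $f$ is defined by

$$R(-s)=\begin{cases}\nu\,\dfrac{1+\theta\sqrt{s+G^{-4}}\,f(s)}{\sin^2s+W^2},&0\le s\le\pi-2h,\\[3mm] f(s)/w(s),&\pi-2h<s\le D,\end{cases}\qquad w=\theta+\frac{\sin^2s}{\theta\nu}.\tag{S3}$$

On the first interval $f$ is continuous, with $f(0)=0$. On the second it is integrable. Its norm is the larger of the supremum norm on the first and the $L^1$ norm on the second.

The set $\mathcal B$ consists of the profiles with $\|f\|\le1$ and $R\ge0$. It contains an open set of continuous histories. Pairs $(\ln y,f)$ carry the maximum norm. Spaces with different $D$ are identified by rescaling the second interval.

We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ when also $Y\lesssim X$. Constants depend only on $L$. Define

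$$m=\min(1,y),\quad \rho=d+\pi\nu=\frac{1+a+y}{G},\quad \sigma=(a+y)e^{\beta y/2},\quad \varepsilon=\rho+\frac\rho\sigma .$$

Then $\Phi=y/\sigma^2$ and $2\nu\Lambda=\beta y/2$. For $\beta/L\le y\le L/\beta$, substitution gives

$$\begin{gathered}\nu\lesssim h^2m^2,\qquad \nu\Lambda\lesssim m,\qquad G^{-4}\lesssim W\lesssim h^2/G,\qquad \varepsilon\lesssim h^2,\\ \nu\lesssim\rho,\qquad \nu(1+y)\lesssim\rho y\lesssim\rho\sigma,\qquad \nu/\sigma^2\lesssim\varepsilon .\end{gathered}\tag{S4}$$

**Lemma.** *Let $S,C$ be the fundamental solutions of $\ddot u+u=pu$ on $[0,\ell]$, with $\ell\le\pi-h$ and $p$ complex. Assume $\int|p|\lesssim B$ and $\int|p|\sin^2t\lesssim h^2$, where $1\le B\le1/\theta$. Let $|W|\lesssim h^2/G$ and $|\arg W|\le 1/10$. Then $C=O(B)$, and both $S/\sin t$ and $(S^2+W^2C^2)/(\sin^2t+W^2)$ equal $1+O(B\sqrt{ht})$.*

*Proof.* The function $\psi=S/\sin t$ satisfies

$$\psi(t)=1+\int_0^t\frac{dt_1}{\sin^2t_1}\int_0^{t_1}p\,\psi\,\sin^2t_2\,dt_2 .$$

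The inner integral is $O(\min(Bt_1^2,h^2))\max|\psi|$. Since $Bh\to0$, it follows that $\psi=1+O(B\min(t,h))$.

Next, $\varphi=|C-\cos t|/t$ satisfies $\varphi(t)\le\int_0^t|p|(1+t_1\varphi)\,dt_1$. We have $\int|p|\,t\lesssim1$, by Cauchy–Schwarz for $t\le\pi/2$ and by $\sin t\gtrsim h$ beyond. Gronwall's inequality gives $C=1+O(Bt)$. Hence $W^2(C^2-1)/(\sin^2t+W^2)=O(B\min(t,h))$. Finally, $\min(t,h)\le\sqrt{ht}$. ∎

## II. Derivation of the volley map (Theorem 1)

Sections A–C are carried out for complex data, so that Cauchy's inequality can later bound derivatives. We allow $\|f\|\le2$, and $\ln y$ within a small distance $\kappa(L)$ of its real range. Equations (S1)–(S3) then define $S$, $C$ and $R$ step by step. They are holomorphic in the data as long as $Z\neq0$, which is verified below before each use.

In estimates, complex parameters stand for their moduli. We choose $\kappa$ so that $W$, $\rho$, $\sigma$ and the function $E$ below have arguments smaller than $1/10$.

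Let $s=t-D$, and write $S=\alpha\cos s+\gamma\sin s$ and $\dot S=-\alpha\sin s+\gamma\cos s$. Then

$$\dot\alpha=-R(s)\,S\sin s,\qquad \dot\gamma=R(s)\,S\cos s,\tag{S5}$$

with $\alpha=\sin D$ and $\gamma=\cos D$ at $s=-D$.

### A. Before the pulse: $-D\le s\le-h$

On this interval (S3) gives $\int|R|\lesssim1/\theta$ and $\int|R|\sin^2s\lesssim\nu$. Also $\sin t\le2|\sin s|$. The Lemma with $B=1/\theta$ yields

$$S=\sin t\,[1+O(\theta\sqrt t)],\qquad Z=(\sin^2t+W^2)[1+O(\theta\sqrt t)],\qquad 0\le t\le D-h.\tag{S6}$$

Thus $\dot\alpha=\nu[1+O(\theta)]$ for $s\ge-\pi+2h$. The remaining interval contributes $O(\theta\nu)$ to $\alpha$. By Cauchy–Schwarz, $\gamma$ changes by $O(\sqrt{\nu/\theta})$. Therefore

$$\alpha(-h)=\rho+o(\nu),\qquad \gamma(-h)=-1+o(m).\tag{S7}$$

### B. During the pulse: $|s|\le h$

By (S3) and (S6),

$$R(s)=\nu\,\frac{1+O(\sqrt{|s|+W})}{\sin^2s+W^2}.$$

In particular, $\int|R|\lesssim G$ and $\int|R||s|\lesssim\nu\Lambda\lesssim1$. Define $E(s)=\exp\big(-\int_{-h}^sR\sin s_1\cos s_1\,ds_1\big)$. Direct integration gives $|E|\asymp1$ and

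$$\ln E(0)=\nu\ln\frac hW+O(\nu)=\nu\Lambda+o(m),\qquad \ln E(h)=O(\nu).$$

Here we used $1/W=G/(\pi\nu)$ and $\nu\ln(1/\nu)=o(m)$. Moreover, $|E(s)-E(0)|\lesssim\nu\ln(1+s^2/W^2)$. Hence

$$\int_{-h}^hRE^2\cos^2s\,ds=GE(0)^2\big[1+O(\sqrt W+W/h+\nu)\big]=Ge^{\beta y/2}[1+o(m)].\tag{S8}$$

With $\alpha=EA$ and $\gamma=\Gamma/E$, Eq. (S5) becomes

$$\dot A=-RE^{-2}\sin^2s\;\Gamma,\qquad \dot\Gamma=RE^2\cos^2s\;A .$$

Let $A_*$ be the maximum of $|A|$ on $[-h,0]$. On that interval $|\Gamma(s)|\lesssim1+A_*\int_{-h}^s|R|$. Since $|R|\sin^2s\lesssim\nu$ and $\int|R||s|\lesssim1$, the variation of $A$ there is $O(\nu h+\nu A_*)$. It follows that $A_*\lesssim\rho$, and that $A=\rho+o(\nu)$ on $[-h,0]$.

Let $\Gamma_*$ be the maximum of $|\Gamma|$ on $[-h,h]$. Then $|A(s)-A(0)|\lesssim\nu|s|\Gamma_*$, so

$$\Gamma(s)=\Gamma(-h)+A(0)\int_{-h}^sRE^2\cos^2s_1\,ds_1+O(\nu\Gamma_*).$$

This gives $\Gamma_*\lesssim1+y$. Using (S7), (S8) and $GA(0)=1+a+y+o(y)$, we obtain

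$$\Gamma(h)=(1+a+y)e^{\beta y/2}-1+o(y)=\sigma+o(y),$$

because $e^{\beta y/2}-1=O(\beta y)$. Consequently

$$\gamma(h)=\sigma[1+o(1)],\qquad \alpha(h)=O\big(\rho+\nu h(1+y)\big)=O(\sigma\varepsilon).\tag{S9}$$

We also need the size of $S$ during the pulse. For $s<0$ we have $\Gamma=-1+o(1)+O(\rho\nu/|s|)$. For $s>0$, integrating back from $h$ gives $\Gamma=\sigma[1+o(1)]+O(\rho\nu/s)$, while $A=\rho[1+o(1)]+o(\sigma s)$. In both cases the two leading terms of $S$ have small arguments and cannot cancel. Thus

$$|S(D+s)|\asymp\begin{cases}\rho+|s|,&-h\le s\le0,\\ \rho+\sigma s,&0\le s\le h.\end{cases}\tag{S10}$$

### C. After the pulse: $h\le s\le D+h$

By (S6) and (S10),

$$\nu\int_h^{D+h}\frac{dt}{|S|^2}\lesssim\frac\nu h+\frac\nu\rho+\frac{\nu}{\rho\sigma}\lesssim1 .$$

We have $(C/S)^{\displaystyle\cdot}=-S^{-2}$ and $W=\pi\nu/G$. At $t=h$ the Lemma gives $|WC/S|\lesssim W/(\theta h)\lesssim1/G$. So $WC/S=O(1/G)$ on all of $[h,D+h]$, and $|R|\asymp\nu/|S|^2$ there. With (S4), this gives

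$$\int_h^{D+h}|R|\lesssim1,\qquad |R(t)|\sin^2t\lesssim\varepsilon,\qquad |R(t)|\lesssim1/\varepsilon\qquad(h\le t\le D+h).\tag{S11}$$

In particular, $\int_h^{D+h}|R||\sin t|\lesssim\sqrt\varepsilon$.

Let $\alpha_*$ and $\gamma_*$ be the maxima of $|\alpha|$ and $|\gamma|$ for $h\le s\le D+h$. Equations (S5), (S9) and (S11) imply

$$\alpha_*\lesssim\sigma\varepsilon+\sqrt\varepsilon\,\alpha_*+\varepsilon\gamma_*,\qquad |\gamma-\gamma(h)|\lesssim\alpha_*+\sqrt\varepsilon\,\gamma_* .$$

Hence $\alpha=O(\sigma\varepsilon)$ and $\gamma=\sigma[1+o(1)]$ throughout.

At $t=D+h$, both $WC$ and $W\dot C=\dot S\,WC/S-W/S$ are $O(\sigma/G)$. By (S11) and Gronwall's inequality, they remain so up to $t=2D+h$. Therefore (S10) and $|R|\asymp\nu/|S|^2$ extend up to $t=D+3h$.

In the window $|s-\pi|\le h/2$ we obtain

$$\tfrac12\dot Z=\sigma^2\big\{(s-\pi)[1+o(1)]+O(\varepsilon)\big\},\qquad Y\equiv\dot S^2+W^2\dot C^2=\sigma^2[1+o(1)].\tag{S12}$$

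### D. The next volley

From now on the data are real, with $f\in\mathcal B$. By (S12), $\dot Z$ vanishes in the window at a time

$$T=D+\pi+O(\varepsilon).$$

The Wronskian identity gives $ZY=W^2+\dot Z^2/4$. At any zero of $\dot Z$ in the window, then, $Z=W^2/Y\ll Y$, and $\ddot Z/2\ge Y-Z\gtrsim\sigma^2$. So the zero is unique and transversal. The new width is $W'=Z(T)/W=W/Y(T)$, whence

$$y'=\frac{y}{Y(T)}=\Phi(y)[1+o(1)],\qquad \nu'\asymp\nu/\sigma^2\lesssim\varepsilon .\tag{S13}$$

To find the new profile we apply (S2) backward from $T$. In the rest of this section, $s$ denotes the time before $T$. We have $R(T-s)=\nu'/(\tilde S^2+W'^2\tilde C^2)$, where $\tilde S,\tilde C$ are the fundamental solutions for the potential $p(s)=R(T-D-s)$.

*First interval.* For $s\le\pi-2h$, the argument $t=T-D-s$ lies in $[h,D+h]$, and $\sin^2s\lesssim\sin^2t+\varepsilon^2$. By (S11) the Lemma applies with $B=1$. It gives $f'=O(\sqrt h/\theta)=O(\theta)$.

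*Second interval.* Let $\pi-2h\le s\le D$. Since $p\ge0$, Sturm comparison gives $\tilde S\ge\sin$ on $[0,D]$. By (S6), $p\gtrsim\nu$ on $[1,2]$. Therefore

$$\tilde S(s)=\sin s+\int_0^s\sin(s-s_1)\,p\,\tilde S\,ds_1\gtrsim\sin s+\nu\gtrsim\sin s+\rho .$$

Also, $T-s\in[D-h,D+3h]$, where (S10) gives $R\lesssim\nu/\rho^2\asymp\nu'(\sigma/\rho)^2$. Combining the two bounds,

$$R(T-s)\lesssim\frac{\nu'}{(\sin s+\varepsilon)^2}.\tag{S14}$$

Let $w'$ be the weight in (S3) with $\nu$ replaced by $\nu'$. The $L^1$ norm of $f'=w'R(T-s)$ is $O(\theta\nu'/\varepsilon+h/\theta)=O(\theta)$. Thus $\|f'\|\to0$, and $f'\in\mathcal B$.

At fixed $G$, the variables $r$, $1/r$ and $v$ are uniformly bounded on $[0,T]$. The new histories therefore have bounded derivatives, and $P$ is compact. Since $T>D$ and the crossing is transversal, $P$ is $C^1$. Both $P$ and its derivative depend continuously on $D$.

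### E. Derivative of the map

Let $\delta$ denote the derivative along a unit vector in $(\ln y,f)$. For functions of time it is taken at fixed time. We apply Cauchy's inequality to the complex estimates of Secs. A–C, with three consequences.

1. $\delta\ln(Y/\sigma^2)=o(1)$ at $t=T$. The motion of $T$ contributes nothing, because $\dot Y=[R(t-D)-1]\dot Z$ vanishes there. Hence $\delta(\ln y'-\ln\Phi)=o(1)$. In particular, $\delta\ln W'=O(1)$.
2. At the fixed time $T$, (S12) gives $\dot Z=O(\sigma^2\varepsilon)$ for all nearby complex data. Hence $\delta T=-\delta\dot Z/\ddot Z=O(\varepsilon)$.
3. $\delta R=O(R)$ on $[h,D+3h]$, by the two-sided bounds on $|R|$.

It remains to control the shift term $\dot R\,\delta T$. For any weight $\omega\ge0$ on an interval of bounded length, we claim that

$$\int\omega|\dot R|\lesssim\max(\omega R)+\int(\omega+|\dot\omega|)R.\tag{S15}$$

Indeed, $\dot v\le v^2+1$, so $v$ needs a time at least $\pi/2$ to rise from $-1$ to $1$. Any interval of length 1 thus splits into a part with $v\ge-1$ and a part with $v\le1$. Since $\dot R=2Rv$, we have $|\dot R|\le\dot R+4R$ on the first and $|\dot R|\le-\dot R+4R$ on the second. Integration by parts gives (S15).

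*First interval.* The total variation of the potential is $\delta p=\delta R+\dot R\,\delta T$. By (S11), the right side of (S15) is $O(1/\varepsilon)$ for $\omega=1$, and $O(1)$ for $\omega=\sin^2s$. Therefore

$$\int|\delta p|\lesssim1,\qquad \int|\delta p|\sin^2s\lesssim\varepsilon\lesssim h^2 .$$

The Lemma with $B=1$ thus applies to $p+z\,\delta p$ and $W'e^{z\,\delta\ln W'}$, for complex $z$ in a fixed disk. Cauchy's inequality in $z$ gives $\delta f'=O(\theta)$.

*Second interval.* Here $|\delta f'|\lesssim w'R+\varepsilon w'|\dot R|$. By (S14) and (S15), the $L^1$ norm of this expression is

$$O\!\left(\theta+\frac{\theta\nu'}{\varepsilon}+\frac{\varepsilon\ln(1/\varepsilon)}{\theta}\right)=o(1).$$

This completes the proof of Theorem 1. ∎

## III. Cycles, period doublings and chaos (Theorem 2)

### A. Partial synchronization

At $a=a_0$, $\Phi$ tends to $y/(a_0+y)^2$ on compact intervals of $y>0$. The limit maps $[y_1,y_2]$ into its interior if $y_2>1/(4a_0)$ and $y_1$ is small enough. Its logarithmic derivative is $(a_0-y)/(a_0+y)$, whose modulus is less than 1.

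By Theorem 1, $P$ is a contraction of $[\ln y_1,\ln y_2]\times\mathcal B$ for large $G$. Its fixed point has $y\to1-a_0$. This proves (i).

### B. Trapping region and two-volley cycle

Let $a=\beta/c$, $y=ae^{-\xi}$ and $U=1/[4\cosh^2(\xi/2)]$. For bounded $\xi$,

$$\Phi(y)=\frac Ua[1+o(1)],\qquad \Phi(\Phi(y))=\frac{a\,e^{-cU}}{U}[1+o(1)],$$

and the same holds for logarithmic derivatives. Both widths are in the range of Theorem 1 for a suitable $L$. On $\mathcal K$, uniformly for $4\le c\le\bar c$, we therefore have

$$F\equiv P^2=(g_c+e_1,\;e_2),\qquad \|(e_1,e_2)\|_{C^1}\le\eta,\qquad \eta\to0\ \text{as}\ G\to\infty,$$

where $g_c=cU+\ln U$ and $g_c'=-(1+cU)\tanh(\xi/2)$.

We have $g_c\le c/4$ and $g_c(\pm M)=-M+(c-2)e^{-M}+O(e^{-2M})$. For large $M$, the interval $[-M,M]$ is thus mapped into its interior. So $\mathcal K$ is trapping.

With $x=e^\xi$, fixed points of $g_c$ satisfy $c=2(1+x)^2x^{-1}\ln(1+x)$. This function increases from 2 to $\infty$, so the fixed point is unique. Its multiplier is

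$$\frac{1-x}{1+x}\,\big[1+2\ln(1+x)\big].$$

The multiplier lies in $(0,1)$ for $x<1$. It equals $-1$ exactly when $(x-1)\ln(1+x)=1$, as stated in the main text.

At $c=4$ we have $g_c(0)<0$. All orbits therefore enter $\xi<0$, where $g_c$ is increasing, and converge uniformly to the fixed point. For small $\eta$, an iterate of $F$ maps $\mathcal K$ into a region where $F$ is a contraction. The limit cycle has one positive multiplier, and all the others are $o(1)$. This proves (ii).

### C. Horseshoe

Let $c\ge20$. Put $\xi_0=\ln\frac32$ and $\xi_1=0.24c-1.5\ge3.3$, and define

$$I_+=[\xi_0,\xi_1],\qquad I_-=[1-\xi_1,-\xi_0].$$

We use $g_c(\xi)\le-|\xi|+ce^{-|\xi|}$ and $ce^{-\xi_1}\le20e^{-3.3}<0.74$. These give

$$g_c(\pm\xi_0)=0.24c+\ln0.24>\xi_1,\qquad g_c(\xi_1)<1-\xi_1,\qquad g_c(1-\xi_1)<-2.3+0.74e<0 .$$

So $g_c(I_+)$ contains a neighborhood of $I_+\cup I_-$, and $g_c(I_-)$ contains a neighborhood of $I_+$.

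With $x=e^{|\xi|}$, the inequality $|g_c'|>1$ is equivalent to $c\,x(x-1)>2(1+x)^2$. This holds for $c\ge20$ and $x\ge3/2$. Hence $|g_c'|\ge\lambda>1$ on $I_\pm$, uniformly for $20\le c\le\bar c$.

Fix a bi-infinite sequence of signs $(b_n)$ with no two consecutive $-$. An orbit $(\xi^{(n)},f^{(n)})\in I_{b_n}\times\mathcal B$ is a solution of

$$\xi^{(n)}=(g_c|_{I_{b_n}})^{-1}\big(\xi^{(n+1)}-e_1(\xi^{(n)},f^{(n)})\big),\qquad f^{(n+1)}=e_2(\xi^{(n)},f^{(n)}).$$

For small $\eta$, the right sides define a contraction of $\prod_n(I_{b_n}\times\mathcal B)$, with constant $(1+\eta)/\lambda$. So there is exactly one such orbit.

If two sequences agree for $|n|\le N$, the same contraction shows that their points at $n=0$ are exponentially close in $N$. Since $I_+$ and $I_-$ are disjoint, the coding is a conjugacy. The entropy of this shift is $\ln[(1+\sqrt5)/2]$.

Along these orbits, the derivative of $F$ preserves the cone $\|\delta f\|\le|\delta\xi|$. It expands vectors in the cone by at least $\lambda-\eta>1$. As return times are bounded, the Lyapunov exponent of the flow is positive. This proves (iv).

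### D. Infinitely many period doublings

We continue cycles from the horseshoe back to the regular regime, following the idea of Yorke and Alligood [13].

First, $F$ contracts areas. In the complexified space, let $|u\wedge u'|$ be the supremum of $|l_1(u)l_2(u')-l_2(u)l_1(u')|$ over linear functionals of norm at most 1. The derivative of $F$ is a bounded operator of rank at most one, plus an operator of norm at most $\eta$. It therefore multiplies $|u\wedge u'|$ by $O(\eta)$, which is below $1/16$ for large $G$.

Hence the two largest multipliers of any cycle in $\mathcal K$ satisfy $|\mu_1\mu_2|<1/16$. A multiplier of modulus at least $1/2$ is then real and simple, and all the others have modulus below $1/8$.

Let $n=2^{k-1}$. At $c=20$, take the cycle coded by $n-1$ signs $+$ followed by one sign $-$, or by $+$ alone if $n=1$. It has minimal period $n$ under $F$. By Schauder's theorem it has an eigenvector in the invariant cone. The number of signs $+$ is odd and $g_c'<0$ on $I_+$, so the corresponding multiplier satisfies $\mu<-1$.

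Now decrease $c$. As long as $\mu\le-1/2$, no multiplier equals 1. The implicit function theorem then continues the cycle uniquely. It remains in the trapping region, and compactness of $F$ allows passage to limits.

The minimal period stays equal to $n$. Otherwise $\mu$ would be an even power of the real leading multiplier of a shorter cycle, and hence positive.

By Sec. B, no cycle in $\mathcal K$ has a multiplier $\mu\le-1/2$ at $c=4$. So the branch reaches $\mu=-1/2$ at some $c>4$. The cycle, which has $2n=2^k$ volleys per period, is exponentially stable near that value.

Between that value and $c=20$, the simple multiplier passes through $-1$. The fixed-point index of $F^{2n}$ along the branch therefore changes sign. For a continuous family of compact maps, such a change forces other fixed points to bifurcate from the branch [14]. They are not fixed by $F^n$, because the branch is locally unique for that map. They thus have twice the period. This proves (iii).

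### E. Heterogeneity

Fix $G$. On the domain of Theorem 1, the solutions with $\Delta=0$ stay in a compact part of $r>0$ up to time $T$. They cross $v=0$ there with uniform transversality, and $\dot r$ and $\dot v$ are uniformly Lipschitz where they enter the derivative of $P$.

Apply Gronwall's inequality to Eq. (1) and to its variational equation. It shows that the return map to $v=0$ changes by $O(\Delta)$ in the $C^1$ norm, with a constant depending on $G$. Sections A–D use only the $C^1$ closeness in Theorem 1, compactness, and continuous dependence on $D$. They therefore apply unchanged for small $\Delta>0$. This proves (v). ∎
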